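\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\mathsf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
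\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\sgn}{sgn}

\title{The locality principle for multiple Fourier integrals\\ with algebraic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the far field of an $n$-fold Fourier integral whose integrand is singular on an algebraic hypersurface. According to the locality principle of Assier, Shanin and Korolkov, this far field is produced by a few real points of the Fourier space. The principle was given with a sketch of proof in two dimensions, and was later stated without proof in three. We prove it in every dimension, however the singularities cross, touch or degenerate. It holds with an exponentially small error, locally uniformly, in all directions outside an algebraic cone that depends only on the singularities at infinity. In the plane, only finitely many directions are excluded. For singularities of power type and almost all directions, we obtain the complete expansion at each active point, with an explicit leading term and a factorial bound on the remainder. Two examples show that the excluded directions do occur, and that the principle can fail in an open set of directions when the singular set is transcendental.
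\end{abstract}

\section{Introduction and motivation}

Transform methods usually deliver a wave field as an integral
\begin{equation}\label{eq:u}
u(x)=\int_{\bG}F(\xi)\,e^{-ix\cdot\xi}\,\dd\xi,\qquad x=r\tx\in\R^n,\quad |\tx|=1,
\end{equation}
where $\bG\subset\C^n$ is a copy of $\R^n$, indented so as to avoid the singularities of $F$. When $n=1$, the behaviour of $u$ as $r\to\infty$ is found by lowering the contour until it is held back by the real singular points. When $n\geq2$, the real singularities are curves or hypersurfaces, and most of their points do not hold the surface back at all.

For $n=2$, Assier, Shanin and Korolkov \cite{ASK} identified the points that do. They considered smooth singular curves and computed the leading terms at transverse crossings and at saddles on singularities. Their main result, \cite[Theorem 6.1]{ASK}, is the \emph{locality principle}: for almost all $\tx$, and up to exponentially small terms, the expansion of $u$ comes from the neighbourhoods of the contributing points. They sketch a proof and refer to \cite{MSKK} for a detailed treatment of a special case. The method was applied to the quarter-plane in \cite{ASK2}. Shanin and Laptev \cite{SL} extended it to five types of points in three dimensions. They state, without proof, that the local deformations of $\bG$ can be glued together.

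Part of the difficulty lies at infinity. The surface $\bG$ is not compact, and complex singularities may approach it as $|\xi|\to\infty$. They can then produce a far field that belongs to no real point. As we shall see, this really happens.

Related questions have been studied in other settings. The local theory of hyperbolic singularities is due to Atiyah, Bott and G\aa rding \cite{ABG,Ga}. Baryshnikov and Pemantle \cite{BP} adapted it to Cauchy integrals over tori and evaluated the contribution of quadratic points. Baryshnikov, Melczer and Pemantle \cite{BMP} showed how to lower such compact cycles when there are no stationary points at infinity, which is the generic situation. For polynomial or rational phases, a hypothesis excluding critical points at infinity underlies the theory of Pham \cite{Ph} and its recent algorithmic form \cite{CF}. Ito and Takeuchi \cite{IT} determined the exponential factors of Fourier transforms of regular holonomic systems, and Aizenbud and Drinfeld \cite{AD} used resolution of singularities to bound the wave front set of Fourier transforms of algebraic measures. To our knowledge, none of these works estimates \eqref{eq:u} over a non-compact surface for a function $F$ of which only the singular set and the growth are known. That is the typical situation in diffraction theory.

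The main result of this article is Theorem~\ref{th:main}. It improves on \cite{ASK,SL} in three respects.
\begin{itemize}
\item The principle is proved for every $n$ and every algebraic singular set. No smoothness, transversality or real property is assumed, and $F$ need not have any particular form near its singularities. Proposition~\ref{pr:pinch} also covers power singularities that cannot be bypassed at all.
\item The reduction to local contributions holds in every direction outside an explicit set $E$, and is uniform across caustics and shadow boundaries. For $n=2$, the set $E$ has at most $2\deg g$ elements, where $g=0$ is the singular set.
\item For singularities of power type and almost all directions, a single formula gives the leading term at every type of active point. The remainder after $L$ terms has relative size at most $C^{L+1}L!\,r^{-L}$, so the truncated series determine $u$ up to an exponentially small error.
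\end{itemize}
We require the singular set to be algebraic, whereas \cite{ASK} allows entire defining functions. Example~\ref{ex:2} shows that some restriction of this kind is necessary.

The main new step is to lower $\bG$ by a flow built on a resolution of the singular set together with the hyperplane at infinity. This flow distorts distances and volumes only polynomially. The local analysis uses the homogeneous vector fields of \cite{ABG}, as does \cite{BP}, and the Gaussian windows that we use are those of analytic microlocal analysis \cite{Sj}.

Section~\ref{sec:int} describes the integrals and their local contributions. Active points are introduced in Section~\ref{sec:act}, and their contributions are computed in Section~\ref{sec:loc}. Section~\ref{sec:exc} defines the exceptional directions. The locality principle is proved in Section~\ref{sec:main}, and Section~\ref{sec:ex} contains the two examples.

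\section{Integrals under consideration}\label{sec:int}

\subsection{Multiple Fourier integrals}

The dot product on $\C^n$ is bilinear, $\xi^2=\xi\cdot\xi$, and $|\xi|$ is the Hermitian norm. We write $\jp\xi=(1+|\xi|^2)^{1/2}$. The letters $C,c,N$ denote positive constants that may change from line to line. Fix finitely many non-constant polynomials $g_j$ with complex coefficients, and put
\[
g=\prod_j g_j,\qquad \sigma=\{g=0\}\subset\C^n,\qquad \sigma'=\sigma\cap\R^n,\qquad \Theta(\xi)=\jp\xi\bigl(1+|g(\xi)|^{-1}\bigr).
\]

\begin{definition}
Let $\eta:\R^n\to\R^n$ be bounded and locally Lipschitz. Put $\gamma_\eps(a)=a+i\eps\eta(a)$ and $\bG_\eps=\gamma_\eps(\R^n)$. The surface $\bG=\bG_1$ is \emph{admissible} if
\[
|D\eta(a)|\leq C\jp a^N\quad\text{a.e.},\qquad |g(\gamma_\eps(a))|\geq c\,\eps^N\jp a^{-N}\quad(0<\eps\leq1).
\]
\end{definition}

This is a quantitative form of the flattability of \cite{ASK}, which asks that no $\bG_\eps$ meet $\sigma$. If $\eta$ is semi-algebraic, for instance constant, the two notions agree, because semi-algebraic functions of one variable grow at most polynomially \cite{BCR}.

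\begin{definition}
Let a branch of $F$ be given along the family $\gamma_\eps(a)$, $(\eps,a)\in(0,1]\times\R^n$. We call $F$ \emph{tame} if there are $\rho,M>0$ with the following property. The branch continues analytically along every path in $\C^n\setminus\sigma$ that starts at a point $\gamma_\eps(a)$ and satisfies
\begin{equation}\label{eq:length}
\int\Bigl(\frac{|\dd\xi|}{\jp\xi}+\sum_j\frac{|\dd g_j|}{|g_j|}\Bigr)\leq\rho,
\end{equation}
and all the values so obtained obey $|F(\xi)|\leq C\,\Theta(\xi)^Ne^{M|\Im\xi|}$.
\end{definition}

For example, $A\prod g_j^{-\mu_j}$ is tame if the $\mu_j$ are real and $A$ is entire with
\begin{equation}\label{eq:A}
|A(\xi)|\leq C\jp\xi^Ne^{M|\Im\xi|}.
\end{equation}
This includes both examples of \cite[Section 7]{ASK}. From now on $\bG$ is admissible and $F$ is tame.

The integral \eqref{eq:u} need not converge absolutely, so we specify its meaning. For a Schwartz function $\varphi$, let $\varphi^\sharp(a+ib)=\sum_{|\alpha|\leq N'}\partial^\alpha\varphi(a)(ib)^\alpha/\alpha!$. Then $\bar\partial\varphi^\sharp$ is $O(|b|^{N'})$ and decreases rapidly in $a$. For large $N'$, Stokes' theorem therefore shows that
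\[
\jp{f,\varphi}=\lim_{\eps\searrow0}\int_{\bG_\eps}F\varphi^\sharp\,\dd\xi
\]
exists and defines a tempered distribution $f$; compare \cite[Theorem 3.1.15]{Ho}. If $\varphi$ is entire and decreases rapidly in every strip $|\Im\xi|\leq\text{const}$, then $\jp{f,\varphi}=\int_{\bG_\eps}F\varphi\,\dd\xi$ for every $\eps$. We define $u$ as the Fourier transform of $f$, so that
\begin{equation}\label{eq:reg}
u(x)=\lim_{\delta\searrow0}\int_{\bG_\eps}F(\xi)\,e^{-ix\cdot\xi-\delta\xi^2}\,\dd\xi
\end{equation}
in the sense of distributions. This agrees with \eqref{eq:u} whenever that integral converges absolutely.

\subsection{Local contributions and contributing points}

A fixed smooth cut-off would in general create errors that are not exponentially small. We use instead, for $W\subset\R^n$, the entire window
\[
\chi_W(\xi)=\Bigl(\frac r{2\pi}\Bigr)^{n/2}\int_We^{-r(\xi-y)^2/2}\,\dd y .
\]
It satisfies $1-\chi_W=\chi_{\R^n\setminus W}$ and
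\begin{equation}\label{eq:win}
|\chi_W(\xi)|\leq2^{n/2}\exp\Bigl\{r\Bigl(\tfrac12|\Im\xi|^2-\tfrac14\dist(\Re\xi,W)^2\Bigr)\Bigr\}.
\end{equation}

\begin{definition}
The \emph{local contribution} of a bounded set $W$ is $u_W(x)=\jp{f,\chi_We^{-ix\cdot\xi}}$. A point $p\in\R^n$ is \emph{non-contributing} for $\tx_0$ if
\[
T(y,x):=\bigl\langle f,e^{-ix\cdot\xi-r(\xi-y)^2/2}\bigr\rangle=O(e^{-cr})
\]
uniformly for $(y,\tx)$ near $(p,\tx_0)$. The closed set of the remaining, \emph{contributing}, points is denoted by $K(\tx_0)$.
\end{definition}

In microlocal language, $p\in K(\tx_0)$ means that $(p,\tx_0)$ belongs to the analytic wave front set of $f$ \cite{Sj}. We shall not need this fact. We shall use the identity
\begin{equation}\label{eq:uWT}
u_W(x)=\Bigl(\frac r{2\pi}\Bigr)^{n/2}\int_WT(y,x)\,\dd y .
\end{equation}
Also, if $\theta\in C_c^\infty(\R^n)$ equals $1$ near $\overline W$, then, $f$ being tempered,
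\begin{equation}\label{eq:cut}
u_W(x)=\jp{f,\theta\chi_We^{-ix\cdot\xi}}+O(e^{-cr}).
\end{equation}
So, up to an exponentially small error, $u_W$ depends only on the behaviour of $F$ near $\overline W$.

\section{Active and inactive points}\label{sec:act}

\subsection{Singularities of power type}

In this section and the next we assume that the following hold at each $p\in\sigma'$.
\begin{itemize}
\item[(L1)] $g(a+it\eta(p))\neq0$ for all real $a$ near $p$ and all small $t>0$.
\item[(L2)] Near $p$, the given branch of $F$ is a finite sum of terms $A\prod_jg_j^{-\mu_j}$, with $A$ holomorphic at $p$ and $\mu_j\in\C$.
\end{itemize}
Condition (L1) holds if $\eta$ is constant near $p$. It also holds in the setting of \cite{ASK}, where the components of $\sigma$ are real and smooth and $\eta$ is not tangent to them.

For an analytic function $h$, let $h_p$ be its \emph{localisation} at $p$, that is, the lowest non-zero homogeneous part of its Taylor series there. The degree of $h_p$ is the multiplicity of $h$ at $p$. We rely on the following result of local hyperbolicity.

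\begin{lemma}[{\cite{Ga}; \cite[Lemmas 8.7.2--8.7.4]{Ho}}]\label{lem:hyp}
Let $h$ be analytic near a real point $p$, and let $v_0$ be a real vector. Suppose that $h(a+itv_0)\neq0$ for all real $a$ near $p$ and all small $t>0$. Then $h_p(v_0)\neq0$, and $h_p(b+itv_0)\neq0$ for all real $b$ and $t>0$. The component $\cC$ of $v_0$ in $\{v\text{ real}:h_p(v)\neq0\}$ is an open convex cone. For each closed cone $\cC'\subset\cC\cup\{0\}$,
\[
|h(a+iv)|\geq c|v|^{\deg h_p}\qquad\text{for real $a$ near $p$ and small $v\in\cC'$}.
\]
\end{lemma}

For $p\in\sigma'$, let $\cC_p$ be the cone obtained from $h=g$ and $v_0=\eta(p)$. For $p\notin\sigma'$, let $\cC_p=\R^n$. This cone plays the part of the arrow of \cite{ASK}: it consists of the directions in which the surface may be displaced near $p$.

\begin{definition}
A point $p$ is \emph{active} for $\tx$ if $\tx\cdot v\geq0$ for all $v\in\cC_p$, and \emph{inactive} otherwise.
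\end{definition}

The argument of a non-vanishing polynomial changes along a segment by at most $\pi$ times its degree. Hence, by Lemma~\ref{lem:hyp}, $F$ extends holomorphically to the convex wedges $\{\Im\xi\in\cC'\setminus\{0\}\}$ near $p$, with $|F|\leq C|\Im\xi|^{-N}$. Near $p$, the distribution $f$ is then the limit of $F(\cdot+i\tau v)$ as $\tau\searrow0$, for any $v\in\cC_p$ \cite[Theorem 3.1.15]{Ho}. For $p\notin\sigma'$, $F$ is simply holomorphic near $p$.

\begin{lemma}\label{lem:shift}
Let $v\in\cC_p$, let $\theta\in C_c^\infty$ be supported close to $p$, and let $\tau_0>0$ be small. For entire $\Psi$, put $I(\tau)=\int\theta(a)(F\Psi)(a+i\tau v)\,\dd a$. Then
\[
|\jp{f,\theta\Psi}-I(\tau_0)|\leq C\sup\{|\Psi(a+i\tau v)|:a\in\supp\dd\theta,\ 0\leq\tau\leq\tau_0\},
\]
with $C$ independent of $\Psi$.
\end{lemma}

\begin{proof}
We have $I(0+)=\jp{f,\theta\Psi}$. Integration by parts gives
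\[
I^{(l)}(\tau)=(-i)^l\int(F\Psi)(a+i\tau v)\,(v\cdot\partial)^l\theta(a)\,\dd a .
\]
For $l\geq1$ this is at most $C_l\tau^{-N}$ times the supremum, where we take $N$ to be an integer. Now apply Taylor's formula at $\tau_0$, with remainder $\pm\int_0^{\tau_0}\tau^NI^{(N+1)}(\tau)\,\dd\tau/N!$.
\end{proof}

\begin{proposition}\label{pr:inactive}
Inactive points are non-contributing.
\end{proposition}

\begin{proof}
Choose $v\in\cC_p$ with $\tx_0\cdot v<0$. Take $\Psi=e^{-ix\cdot\xi-r(\xi-y)^2/2}$ and $\theta=1$ near $p$. Then
\[
|\Psi(a+i\tau v)|=\exp\bigl\{r\bigl(\tau\,\tx\cdot v+\tfrac12\tau^2|v|^2-\tfrac12|a-y|^2\bigr)\bigr\}.
\]
For small $\tau_0$ and $(y,\tx)$ near $(p,\tx_0)$, the quantities $I(\tau_0)$, $\jp{f,(1-\theta)\Psi}$ and the supremum in Lemma~\ref{lem:shift} are all $O(e^{-cr})$.
\end{proof}

\subsection{Regular directions}

Partition $\sigma'$ into finitely many connected semi-algebraic analytic manifolds $S$, the \emph{strata}, along each of which every $g_j$ has constant multiplicity \cite{BCR}. For $p\in S$, write $d=\dim S$, $k=n-d$ and $\cN_p=(T_pS)^\perp$. For a polynomial $h$, let $\Lin h$ be the space of real vectors $v$ such that $h(\cdot+v)=h$.

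If $h$ has constant multiplicity along a manifold through $b$, the tangent space of that manifold at $b$ lies in $\Lin h_b$. This is clear in coordinates that flatten the manifold. In particular, $g_p$ and $\cC_p$ are invariant under $T_pS$, so $p$ can be active only if $\tx\in\cN_p$.

\begin{definition}
A direction $\tx$ is \emph{regular} if, for each stratum $S$ and each $p\in S$ with $\tx\in\cN_p$:
\begin{itemize}
\item[(R1)] the Hessian $H$ at $p$ of the restriction of $\tx\cdot\xi$ to $S$ is non-degenerate;
\item[(R2)] there is no $b\in\cN_p\setminus\{0\}$ for which $\tx$ is orthogonal to $\Lin(g_p)_b$.
\end{itemize}
\end{definition}

At a crossing of two curves in the plane, (R2) says that $\tx$ is normal to neither curve.

\begin{proposition}\label{pr:regular}
The non-regular directions lie in a semi-algebraic cone of dimension less than $n$. A regular direction has finitely many active points.
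\end{proposition}

\begin{proof}
The manifold $\{(p,x):p\in S,\ x\in\cN_p\}$ has dimension $n$. Condition (R1) fails exactly at the critical points of its projection to $x$, so the semi-algebraic Sard theorem \cite{BCR} deals with (R1).

For (R2), fix $p$ and stratify the unit sphere of $\cN_p$ by the multiplicity of $g_p$. If $b$ lies on a stratum of dimension $l$, then $\cN_p\cap\Lin(g_p)_b$ contains the $(l+1)$-dimensional tangent space to the cone over that stratum. The vectors $x\in\cN_p$ violating (R2) thus form a set of dimension at most $l+(k-l-1)=k-1$. As $p$ varies in $S$, they fill a semi-algebraic set of dimension at most $n-1$.

Finally, by (R1), the semi-algebraic set $\{p\in S:\tx\in\cN_p\}$ is discrete, hence finite.
\end{proof}

\section{Estimation of the integral near the active points}\label{sec:loc}

\subsection{The general case}

By \eqref{eq:cut} and linearity, we may treat the terms in (L2) one at a time.

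\begin{theorem}\label{th:local}
Let $\tx$ be regular, let $p\in S$ be active, and let $F=A\prod g_j^{-\mu_j}$ near $p$. Let $m_j$ be the multiplicity of $g_j$ at $p$, and put $\beta=\sum m_j\mu_j$. There are numbers $c_0,c_1,\dots$ such that, for every small ball $W$ centred at $p$,
\begin{equation}\label{eq:local}
\Bigl|u_W(r\tx)-e^{-ir\tx\cdot p}\,r^{\beta-n+d/2}\sum_{l<L}c_lr^{-l}\Bigr|\leq C^{L+1}L!\,r^{\Re\beta-n+d/2-L}
\end{equation}
for all $L\geq0$ and $r\geq r_0$, where $C$ and $r_0$ do not depend on $L$. The leading coefficient is
\begin{equation}\label{eq:c0}
c_0=A(p)\,\frac{(2\pi)^{d/2}e^{-i\pi\sgn H/4}}{|\det H|^{1/2}}\,U_p(\tx).
\end{equation}
Here $\sgn H$ is the signature of $H$, and $U_p$ is the Fourier transform on $\cN_p$ of the boundary value of $\prod_j(g_j)_p^{-\mu_j}$ from the cone $\cC_p$. When $d=0$, the fraction equals $1$.
\end{theorem}

\begin{proof}
\textbf{Step 1: coordinates.} By the analytic Morse lemma, $S$ has a parametrisation $\phi(y)$, $y\in T_pS$, with $\phi(y)=p+y+O(|y|^2)$ and $\tx\cdot(\phi(y)-p)=Q(y):=\frac12y\cdot Hy$. Write $\xi=\phi(y)+z$, with $z$ in the complexification of $\cN_p$. Then
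\[
\tx\cdot\xi=\tx\cdot p+Q(y)+\tx\cdot z,\qquad \dd\xi=J(y)\,\dd y\wedge\dd z,\qquad J(0)=1 .
\]
The functions $G_j(\eps,y,z)=\eps^{-m_j}g_j(\phi(y)+\eps z)$ are holomorphic, also at $\eps=0$. Put $G=\prod G_j$ and $m=\sum m_j$. For real $y$ we have $G(0,y,z)=g_{\phi(y)}(z)$. Let $v_0\in\cC_p$ be the orthogonal projection of $\eta(p)$ on $\cN_p$.

\medskip\noindent
\textbf{Step 2: a homogeneous vector field.} We construct a Lipschitz map $v:\cN_p\to\cN_p$, positively homogeneous of degree one, with $\tx\cdot v(b)\leq-c|b|$ and
\begin{equation}\label{eq:G}
|G(\eps,y,b+isv(b)+i\tau v_0)|\geq c(s+\tau)^m .
\end{equation}
This is to hold for $|b|+\tau=1$ and $\tau\geq0$, for small $s,\eps\geq0$, and for small real $y$.

By Lemma~\ref{lem:hyp}, $g(a+itv_0)\neq0$ for $a$ near $p$ and small $t>0$. The same lemma at the point $\phi(y)$ gives $g_{\phi(y)}(b+itv_0)\neq0$ for real $b$ and $t>0$. Hence $\tilde G(\nu,y,z)=G(\nu^2,y,z)$ satisfies the hypothesis of the lemma at each real point $(0,0,b)$, in the direction $(0,0,v_0)$. Its localisation there does not vanish at $(0,0,v_0)$. The restriction of this localisation to $\nu=0$, $y=0$ is therefore $(g_p)_b$.

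Let $\cC_{p,b}\subset\cN_p$ be the convex cone that the lemma associates with $g_p$, the point $b$ and the direction $v_0$. By what precedes, $\{(0,0)\}\times\cC_{p,b}$ lies in the cone associated with $\tilde G$. So, for each compact convex $B\subset\cC_{p,b}$,
\begin{equation}\label{eq:B}
|G(\eps,y,b'+itw)|\geq ct^m\qquad(w\in B)
\end{equation}
for real $(y,b')$ near $(0,b)$ and small $\eps,t\geq0$. (If $0\in B$, then $g_p(b)\neq0$ and this is trivial.)

Take $B=[v_0,w]$, $\eps=0$ and $y=0$, and apply the lemma at $b'$ in each direction of $B$. It shows that $(g_p)_{b'}$ does not vanish on $B$. Thus any $w\in\cC_{p,b}$ also lies in $\cC_{p,b'}$ for $b'$ near $b$.

By (R2), each $\cC_{p,b}$ with $|b|=1$ contains a vector $w$ with $\tx\cdot w<0$. A partition of unity on the unit sphere, together with convexity, gives a smooth field $v(b)\in\cC_{p,b}$ with $\tx\cdot v(b)<0$. Extend it by homogeneity. For $\tau$ below some $\tau_1>0$, \eqref{eq:G} follows from \eqref{eq:B} and the compactness of the sphere, taking for $B$ the convex hull of $v_0$ and a small ball about $v(b)$. For $\tau\geq\tau_1$, it follows by continuity from $g_p(b+i\tau v_0)\neq0$.

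\medskip\noindent
\textbf{Step 3: the local surface.} Fix a small $s>0$. The set
\[
\mathcal Z=\{b+isv(b)+i\tau v_0:\ |b|+\tau=1,\ \tau\geq0\}
\]
is compact, and $G(0,0,\cdot)$ does not vanish on it. So there is $\delta_1>0$ such that
\begin{equation}\label{eq:Z}
G(\eps,y,z)\neq0\qquad\text{for $z\in\mathcal Z$ and \emph{complex} $\eps,y$ with $|\eps|,|y|\leq\delta_1$.}
\end{equation}
Choose $\delta\ll\delta_1$ and then $\tau_0\ll\delta^2$. For real $(a,b)\in T_pS\times\cN_p$ with $|(a,b)|\leq\delta$, consider
\[
\xi=\phi(y)+z,\qquad y=a-is_2Ha,\qquad z=b+is_1v(b)+i\tau v_0 .
\]
Move $(s_1,s_2,\tau)$ along the broken line
\[
(0,0,\tau_0)\longrightarrow(s,0,\tau_0)\longrightarrow(s,s,\tau_0)\longrightarrow(s,s,1/r).
\]
With $\lambda=|b|+\tau$ we have $g(\xi)=\lambda^mG(\lambda,y,z/\lambda)$. Hence $\sigma$ is avoided, by \eqref{eq:G} on the first leg and by \eqref{eq:Z} on the other two, and $F=O(r^N)$ throughout. Moreover,
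\begin{equation}\label{eq:im}
\Im(\tx\cdot\xi)\leq-c\bigl(s_2|a|^2+s_1|b|\bigr)+C\tau,\qquad|\xi-\phi(a)-b|\leq C\bigl(s|(a,b)|+\tau\bigr),
\end{equation}
with constants independent of $s$ and $\delta$.

Let $\theta(a,b)$ be supported in $|(a,b)|<\delta$ and equal to $1$ for $|(a,b)|\leq\delta/2$. Let $W$ have radius $\delta/8$, and put $\Psi=\chi_We^{-ix\cdot\xi}$. Over $\supp\dd\theta$ we have $\dist(\Re\xi,W)\geq\delta/4$. By \eqref{eq:win} and \eqref{eq:im}, there
\[
|\Psi|\leq C\exp\bigl\{r\bigl(C\tau_0+C(s\delta+\tau_0)^2-\delta^2/64\bigr)\bigr\}=O(e^{-cr}).
\]
This holds along the whole deformation, and also for $s_1=s_2=0$, $0\leq\tau\leq\tau_0$. Now $\dd(\theta F\Psi\,\dd\xi)=\dd\theta\wedge F\Psi\,\dd\xi$. So \eqref{eq:cut}, Lemma~\ref{lem:shift} and Stokes' theorem show that $u_W$ equals the integral of $\theta F\Psi\,\dd\xi$ over the final surface, up to $O(e^{-cr})$.

On the final surface, where $|(a,b)|\geq\delta/16$, we have
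\[
|\Psi|\leq C\exp\bigl\{r\bigl(Cs^2|(a,b)|^2-cs(|a|^2+|b|)\bigr)\bigr\}=O(e^{-cr}).
\]
Where $|(a,b)|\leq\delta/16$, the point $\Re\xi$ is at distance at least $\delta/32$ from $\R^n\setminus W$, so $1-\chi_W=O(e^{-cr})$. In these estimates $s$ must be small, but independently of $\delta$. We conclude that
\begin{equation}\label{eq:red}
u_W=e^{-ir\tx\cdot p}\int_{|(a,b)|\leq\delta/16}JF\,e^{-ir(Q(y)+\tx\cdot z)}\,\dd y\wedge\dd z+O(e^{-cr}),
\end{equation}
where now $y=a-isHa$ and $z=b+isv(b)+iv_0/r$.

\medskip\noindent
\textbf{Step 4: the expansion.} Put $\lambda=|b|+1/r$ and $\omega=|a|^2+\lambda$. Then $JF=\lambda^{-\beta}\mathcal A(\lambda,y,z/\lambda)$, where
\[
\mathcal A(\eps,y,z)=J(y)\,A(\phi(y)+\eps z)\prod_jG_j(\eps,y,z)^{-\mu_j}.
\]
By \eqref{eq:Z}, after reducing $\delta_1$ if necessary, $\mathcal A$ is holomorphic and bounded for $|\eps|,|y|\leq\delta_1$, uniformly in $z\in\mathcal Z$. For all real $(a,b)$, define $F_l$ by
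\[
\lambda^{-\beta}\mathcal A(t^2\lambda,ty,z/\lambda)=\sum_{l\geq0}t^lF_l .
\]
The left-hand side is holomorphic for $|t|\leq(C_1\omega)^{-1/2}$. Cauchy's inequalities give
\[
|F_l|\leq C\lambda^{-\Re\beta}(C_1\omega)^{l/2}.
\]
For small $\delta$ and large $r$, we have $C_1\omega\leq1/4$ on the domain of \eqref{eq:red}. Outside this domain, $\omega$ is bounded below by a positive constant. Hence $JF$, extended by zero, differs from $\sum_{l<2L}F_l$ by at most $C^{L+1}\lambda^{-\Re\beta}\omega^L$ for all $(a,b)$. By \eqref{eq:im}, the exponential in \eqref{eq:red} is $O(e^{-cr\omega})$.

Substitute $a=r^{-1/2}a'$ and $b=b'/r$. Using $\omega^Le^{-cr\omega/2}\leq L!\,(2/cr)^L$, we find that the integral of the error is bounded by the right-hand side of \eqref{eq:local}. So is the term $O(e^{-cr})$. The terms $F_l$ with odd $l$ are odd in $a$ and integrate to zero. The term $F_{2l}$ gives exactly $c_lr^{\beta-n+d/2-l}$, where
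\[
c_l=\int F_{2l}\,e^{-i(Q(y)+\tx\cdot z)}\,\dd y\wedge\dd z
\]
is taken over the whole surface with $r=1$. This proves \eqref{eq:local}. The $c_l$ do not depend on $W$, since the surface does not.

Finally, $F_0=A(p)\prod(g_j)_p(z)^{-\mu_j}$. The $y$-integral is Gaussian and gives the fraction in \eqref{eq:c0}. In the $z$-integral, insert a factor $e^{-\delta'z^2}$. By \eqref{eq:G} with $\eps=0$ and $y=0$, the surface can then be deformed to $\cN_p+iv_0$. Letting $\delta'\searrow0$ shows that $U_p$ is continuous near $\tx$ and that the $z$-integral equals $U_p(\tx)$.
\end{proof}

\subsection{The case of smooth components}

For smooth components, \eqref{eq:c0} is explicit, whatever their number and their orders of contact. We absorb into $A$ the factors that do not vanish at $p$.

\begin{corollary}\label{cor:smooth}
Suppose that the $g_j$ vanishing at $p$ are real, and that their gradients $n_j=\nabla g_j(p)$ satisfy $n_j\cdot\eta(p)>0$. Then $p$ is active if and only if $\tx$ is a non-negative combination of the $n_j$.

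Suppose further that $\tx$ is regular, that $p$ is active, and that $F=A\prod g_j^{-\mu_j}$ with principal branches and $\mu_j>0$. Then
\[
U_p(\tx)=(2\pi)^ke^{-i\pi\beta/2}\,\mathcal T(\tx),
\]
where $\mathcal T$ is the density on $\cN_p$ of the image of the measure $\prod_jt_j^{\mu_j-1}\dd t_j/\Gamma(\mu_j)$, $t_j>0$, under $t\mapsto\sum t_jn_j$. Moreover $\mathcal T(\tx)>0$, so $p$ is contributing whenever $A(p)\neq0$.
\end{corollary}

\begin{proof}
Here $\cC_p=\{v:n_j\cdot v>0\text{ for all }j\}$, and the first claim is Farkas' lemma.

If $\tx$ were not interior to the cone generated by the $n_j$ in $\cN_p$, there would be $b\in\cN_p\setminus\{0\}$ with all $n_j\cdot b\geq0$ and $\tx\cdot b=0$. Then $\tx$ would be a combination of the $n_j$ with $n_j\cdot b=0$. These are the linear factors of $(g_p)_b$, so (R2) would fail. Thus $\tx$ is interior, and $\mathcal T$ exists and is bounded below by a positive constant near $\tx$. The formula for $U_p$ follows by Fourier inversion from
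\[
\zeta^{-\mu}=\frac{e^{-i\pi\mu/2}}{\Gamma(\mu)}\int_0^\infty t^{\mu-1}e^{it\zeta}\,\dd t\qquad(\Im\zeta>0).
\]
If $A(p)\neq0$, then $c_0\neq0$, and \eqref{eq:uWT} shows that $p$ is contributing.
\end{proof}

The function $\mathcal T$ is the multivariate truncated power of spline theory. For $n=2$, one component gives the formula of \cite{ASK} for a saddle on a singularity, and two transverse components give their formula for a crossing.

\section{The exceptional directions}\label{sec:exc}

We now drop (L1) and (L2). Let $H_\infty$ be the hyperplane at infinity of $\CP^n$, and let $\bar\sigma$ be the closure of $\sigma$. By Hironaka's theorem \cite{Hi}, there are a smooth projective variety $X$ and a morphism $\pi:X\to\CP^n$ with two properties: $\pi$ is an isomorphism over $\CP^n\setminus\bar\sigma$, and $D=\pi^{-1}(\bar\sigma\cup H_\infty)$ is a divisor with simple normal crossings. We fix $\pi$ and identify $X\setminus D$ with $\C^n\setminus\sigma$. The components of $D$ and their intersections divide $X$ into finitely many smooth strata.

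Near $q\in X$, take coordinates $w$ centred at $q$ with $D=\{w_1\cdots w_k=0\}$, and put
\[
\se_l=w_l\,\partial/\partial w_l\quad(l\leq k),\qquad\se_l=\partial/\partial w_l\quad(l>k).
\]
These fields form a local basis of the holomorphic vector fields tangent to $D$. Write $\pi=[Z_0:Z]$, with $Z_0,Z$ holomorphic and not vanishing simultaneously, so that $\xi=Z/Z_0$. Each of $Z_0$ and $g_j$ is a unit times a monomial in $w_1,\dots,w_k$, with integer exponents. Therefore $\se_lg_j/g_j$ is holomorphic. So is
\begin{equation}\label{eq:hl}
h_l:=Z_0\,\se_l(x\cdot\xi)=\se_l(x\cdot Z)-(x\cdot Z)\,\frac{\se_lZ_0}{Z_0}\qquad(x\in\C^n).
\end{equation}

\begin{definition}
The point $q$ is \emph{$x$-critical} if $h_l(q)=0$ for all $l$. This does not depend on the local choices. The set $E$ of \emph{exceptional directions} consists of the real unit vectors $\tx$ having an $\tx$-critical point over $\RP^n\cap H_\infty$. We write $K_*(\tx)$ for the set of points of $\R^n$ over which there is an $\tx$-critical point.
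\end{definition}

\begin{proposition}\label{pr:E}
Let $g^{\mathrm{top}}$ be the homogeneous part of $g$ of highest degree.
\begin{itemize}
\item[(i)] $E$ is closed and lies in the zero set of a non-zero homogeneous polynomial.
\item[(ii)] Every $\tx\in E$ is orthogonal to some real $a\neq0$ with $g^{\mathrm{top}}(a)=0$. So $E$ is empty if there is no such $a$, and $E$ has at most $2\deg g$ elements if $n=2$.
\item[(iii)] $K_*(\tx)$ is compact for $\tx\notin E$. It is finite for $\tx$ outside the zero set of a non-zero homogeneous polynomial.
\end{itemize}
\end{proposition}

\begin{proof}
Criticality is a closed condition and $X$ is compact. Hence $E$ is closed, and $K_*(\tx)$ is compact for $\tx\notin E$.

Let $\pi(q)\in H_\infty$. Some $w_l$ with $l\leq k$ then occurs in $Z_0$ with an exponent $\alpha>0$, and \eqref{eq:hl} gives $h_l(q)=-\alpha\,x\cdot Z(q)$. It follows that $q$ is $x$-critical if and only if $x\cdot Z$ vanishes at $q$ together with its differential along the stratum $\Sigma$ through $q$.

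Since $Z\neq0$ on $\Sigma$, the variety $\{(q,x)\in\Sigma\times\C^n:x\cdot Z(q)=0\}$ is smooth. The pairs just described are the critical points of its projection to $\C^n$. By the algebraic Sard theorem, the critical values lie in a proper algebraic cone. This proves (i).

If moreover $\pi(q)\notin\bar\sigma$, then near $q$ the stratum $\Sigma$ is an open piece of $H_\infty$, on which a non-zero linear form has only simple zeros. So for $x\neq0$, a critical point over $H_\infty$ lies over a point $[0:a]\in\bar\sigma$ with $x\cdot a=0$. This proves (ii).

Over $\C^n$, the point $q$ is $x$-critical if and only if $x\cdot\dd\pi$ vanishes on $T_q\Sigma$. Let $\Lambda\subset\C^n\times\C^n$ be the constructible set of the corresponding pairs $(\pi(q),x)$. The form $x\cdot\dd\xi$ pulls back to zero on the set of such $(q,x)$. By generic smoothness, it vanishes on a dense open subset of each component of $\overline\Lambda$. So $\Lambda$ is isotropic for $\dd x\wedge\dd\xi$, and $\dim_\C\Lambda\leq n$. Its fibre over $x$ is therefore finite for $x$ outside a proper algebraic cone, which completes (iii).
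\end{proof}

\section{The global surface and the locality principle}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}[Locality principle]\label{th:main}
Let $F$ be tame on an admissible surface in $\C^n$.
\begin{itemize}
\item[(a)] Let $\tx_0\notin E$. Then $K(\tx_0)$ is a compact subset of $K_*(\tx_0)$. For $\tx$ near $\tx_0$ and large $r$, the distribution $u$ is a continuous function. For every bounded open set $W\supset K(\tx_0)$ there is $c>0$ such that
\[
u(r\tx)=u_W(r\tx)+O(e^{-cr}),
\]
uniformly for $\tx$ in a neighbourhood of $\tx_0$.
\item[(b)] For all $\tx$ outside the zero set of a non-zero homogeneous polynomial, $K(\tx)$ is finite. For any disjoint balls $W_p$ centred at its points,
\[
u(r\tx)=\sum_{p\in K(\tx)}u_{W_p}(r\tx)+O(e^{-cr}).
\]
\item[(c)] Assume also (L1) and (L2), and let $\tx\notin E$ be regular, as is the case for almost all $\tx$. If there are no active points, then $u(r\tx)=O(e^{-cr})$. Otherwise, for all $L\geq0$ and $r\geq r_0$,
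\[
\Bigl|u(r\tx)-\sum e^{-ir\tx\cdot p}\,r^{\beta-n+d/2}\sum_{l<L}c_lr^{-l}\Bigr|\leq C^{L+1}L!\,r^{\beta_*-L}.
\]
The outer sum runs over the finitely many active points $p$ and the terms of (L2) at each of them. The numbers $\beta$, $d$, $c_l$ are those of Theorem~\ref{th:local}, and $\beta_*=\max(\Re\beta-n+d/2)$. In particular, the choice $L=\lfloor r/C\rfloor$ leaves an error $O(e^{-cr})$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix $\tx_0\notin E$ and $\delta>0$. Let $O_\delta\subset\R^n$ be the open $\delta$-neighbourhood of the compact set $K_*(\tx_0)$.

\medskip\noindent
\textbf{Step 1: a complete metric.} Choose a smooth Hermitian metric $\|\cdot\|$ on the vector bundle over $X$ whose local frames are the $\se_l$. On $X\setminus D$ this bundle is the tangent bundle. In the coordinates
\begin{equation}\label{eq:log}
(\log w_1,\dots,\log w_k,w_{k+1},\dots,w_n),
\end{equation}
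the metric is uniformly equivalent to the Euclidean one, and its coefficients have bounded first derivatives. In particular it is complete on $\C^n\setminus\sigma$. We claim that every tangent vector $v$ at $\xi\in\C^n\setminus\sigma$ satisfies
\begin{equation}\label{eq:metric}
\frac{|v|}{\jp\xi}+\sum_j\frac{|\dd g_j(v)|}{|g_j|}\leq C\|v\|\leq C'\,\Theta(\xi)^N|v| .
\end{equation}

It is enough to check this in finitely many charts, in each of which $|Z_0|$ is comparable to $1/\jp\xi$. The first inequality holds because $Z_0\se_l\xi$ and $\se_lg_j/g_j$ are holomorphic. The holomorphic matrix with columns $Z_0\se_l\xi$ is invertible off $D$, so its determinant is a unit times a monomial in $w_1,\dots,w_k$. The holomorphic function $Z_0^{1+\deg g}g$ vanishes on $D$, so $|w_l|^{-1}\leq C\Theta^{1+\deg g}$ for $l\leq k$. Cramer's rule now gives the second inequality.

\medskip\noindent
\textbf{Step 2: a descending vector field.} The compact set $Y=\pi^{-1}(\RP^n\setminus O_\delta)$ contains no $\tx_0$-critical point. Each $q\in Y$ thus has a chart in which one of the functions $h_l$, formed with $x=\tx_0$, is bounded away from zero. In that chart, off $D$, put
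\[
V_q=-i\,\frac{Z_0}{|Z_0|}\,\frac{(|Z_0|^2+|Z|^2)^{1/2}}{h_l}\,\se_l .
\]
Then $V_q(\tx_0\cdot\xi)=-i\jp\xi$. Choose finitely many smooth functions $\psi_q\geq0$ on $X$, supported in these charts, whose sum $\psi$ equals $1$ near $Y$. Set $V=\sum\psi_qV_q$, so that
\begin{equation}\label{eq:V}
V(\tx_0\cdot\xi)=-i\psi\jp\xi .
\end{equation}
Since $\pi$ is proper, there is $\kappa>0$ such that $\psi(\xi)=1$ whenever $|\xi-a|\leq\kappa\jp a$ for some real $a\notin O_\delta$.

The factor $Z_0/|Z_0|$ need not extend smoothly to $D$. It is, however, a smooth function times $\exp(i\sum\alpha_l\Im\log w_l)$ with integers $\alpha_l$. So the coefficients of $V$ in the coordinates \eqref{eq:log} are bounded, together with their first derivatives. Hence $\|V\|$ and the Lie derivative of the metric along $V$ are bounded. The flow $\Phi_t$ of the equation $\dot\xi=V(\xi)$ therefore exists on $\C^n\setminus\sigma$ for all $t$, and $\|D\Phi_t\|\leq e^{C|t|}$.

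\medskip\noindent
\textbf{Step 3: the deformed surface.} For small $s>0$, put $\xi_t(a)=\Phi_t(\gamma_{s^2}(a))$ for $0\leq t\leq s$, and let $\bG'=\xi_s(\R^n)$. By \eqref{eq:metric} and Gronwall's inequality,
\begin{equation}\label{eq:near}
|\xi_t(a)-a|\leq C_0s\jp a,
\end{equation}
with $C_0$ independent of $s$. The trajectories satisfy \eqref{eq:length}, so $F$ continues along them and $|g|$ changes by a bounded factor. Admissibility and \eqref{eq:metric} now give, for fixed $s$,
\begin{equation}\label{eq:poly}
|F(\xi_t(a))|\leq C\jp a^Ne^{MC_0s\jp a},\qquad|D_a\xi_t(a)|+|\partial_t\xi_t(a)|\leq C\jp a^N .
\end{equation}
Consequently, if $\varphi$ is entire and $\varphi(\xi_t(a))=O(e^{-c|a|^2})$, Stokes' theorem on $[0,s]\times\R^n$ gives $\jp{f,\varphi}=\int_{\bG'}F\varphi\,\dd\xi$. By \eqref{eq:near} and \eqref{eq:win}, this applies to the test functions in \eqref{eq:reg}, in $T$ and in $u_W$.

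If $a\notin O_\delta$ and $C_0s\leq\kappa$, then $\psi=1$ along the trajectory. By \eqref{eq:V}, we get $\Im(\tx_0\cdot\xi_s(a))\leq Cs^2-s\jp a/2$. Together with \eqref{eq:near}, this yields, for small $s$,
\begin{equation}\label{eq:down}
\Im(\tx\cdot\xi_s(a))\leq-\tfrac14s\jp a\qquad\text{for }a\notin O_\delta,\quad|\tx-\tx_0|\leq\frac1{8C_0}.
\end{equation}
For $r\geq8MC_0$ we can thus pass to the limit in \eqref{eq:reg} by dominated convergence, locally uniformly in $x$. So $u$ is continuous there, and is given by the absolutely convergent integral
\begin{equation}\label{eq:uG}
u(x)=\int_{\bG'}F(\xi)\,e^{-ix\cdot\xi}\,\dd\xi .
\end{equation}

\medskip\noindent
\textbf{Step 4: $K(\tx_0)\subset K_*(\tx_0)$.} Let $p\notin K_*(\tx_0)$, and choose $\delta$ so small that $\dist(p,K_*(\tx_0))>2\delta$. Let $|y-p|\leq\delta/2$. On $\bG'$, the test function in $T(y,x)$ has modulus $e^{r\mathcal E}$, where
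\[
\mathcal E=\Im(\tx\cdot\xi)+\tfrac12|\Im\xi|^2-\tfrac12|\Re\xi-y|^2 .
\]
For $|a-p|\leq\delta$, \eqref{eq:near} and \eqref{eq:down} give $\mathcal E\leq-s/4+Cs^2$. For $|a-p|\geq\delta$ we have $|a-y|\geq c\jp a$, so $\mathcal E\leq(Cs-c')\jp a^2$. The constants do not depend on $s$. For small $s$, therefore, $\mathcal E\leq-c''\jp a^2$ everywhere. By \eqref{eq:poly}, $T=O(e^{-cr})$, and $p$ is non-contributing.

\medskip\noindent
\textbf{Step 5: no contribution from infinity.} Take $\delta=1$, and let $W_*$ be a ball of radius $R$ about the origin containing $W$ and $O_3$. By Step 3,
\[
u-u_{W_*}=\int_{\bG'}F\,(1-\chi_{W_*})\,e^{-ix\cdot\xi}\,\dd\xi .
\]
We bound $\Psi=(1-\chi_{W_*})e^{-ix\cdot\xi}$ at $\xi=\xi_s(a)$ by means of \eqref{eq:win}, \eqref{eq:near} and \eqref{eq:down}, with $s$ small.
\begin{itemize}
\item If $a\in O_1$, then $\dist(\Re\xi,\R^n\setminus W_*)\geq1$, so $|\Psi|\leq Ce^{r(Cs-1/4)}$.
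\item If $a\notin O_1$ and $|a|\leq2R+2$, then $|\Psi|\leq Ce^{r(Cs^2-s/4)}$.
\item If $|a|\geq2R+2$, then $\dist(\Re\xi,W_*)\geq2|\Im\xi|$. Hence $|\chi_{W_*}|\leq2^{n/2}$ and $|\Psi|\leq Ce^{-rs\jp a/4}$.
\end{itemize}
With \eqref{eq:poly}, these bounds give $u-u_{W_*}=O(e^{-cr})$.

The compact set $\overline{W_*}\setminus W$ contains no contributing point. By \eqref{eq:uWT}, $u_{W_*}-u_W=O(e^{-cr})$ uniformly for $\tx$ near $\tx_0$. This proves (a).

Part (b) follows from (a) and Proposition~\ref{pr:E}. For (c), Propositions~\ref{pr:inactive} and \ref{pr:regular} allow us to take for $W$ a finite union of small balls centred at the active points. Theorem~\ref{th:local} applies to each ball. The error in (a) is absorbed because $e^{-cr/2}\leq L!\,(2/cr)^L$, and the last assertion follows from Stirling's formula.
\end{proof}

\subsection{Singularities that cannot be bypassed}

Some integrands admit no admissible surface. Examples in the plane are $(\xi_1^2+\xi_2^2)^{-1/2}$ and $(\xi_1^2-\xi_2^2+i0)^{-1}$, for which the surface is pinched at the origin. The definitions of $u$, $u_W$ and $K$ make sense for any tempered distribution $f$, and the proof above extends to such cases.

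Let the $g_j$ be real, let $U$ be a component of $\R^n\setminus\sigma'$, and let $A$ be entire and satisfy \eqref{eq:A}. For $\mu_j\in\C$, put $f_\lambda=\mathbf 1_U\,|g|^\lambda\prod|g_j|^{-\mu_j}$. By Bernstein's theorem \cite{Be}, there are a non-zero polynomial $b(\lambda)$ and a differential operator $P$, polynomial in $(\lambda,\xi)$, such that $b(\lambda)f_\lambda=Pf_{\lambda+1}$ for large $\Re\lambda$. This continues $f_\lambda$ meromorphically to all $\lambda\in\C$.

\begin{proposition}\label{pr:pinch}
Parts (a) and (b) of Theorem~\ref{th:main} hold when $f$ is any finite linear combination of Laurent coefficients of such families $Af_\lambda$.
\end{proposition}

\begin{proof}
Iterating the functional equation and using Leibniz' rule, we can write $f$ as a finite sum of terms $\partial^\alpha(\mathbf 1_U\tilde F)$, where
\[
\tilde F=\tilde A\,|g|^{\lambda}(\log|g|)^l\prod|g_j|^{-\mu_j}.
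\]
Here $\tilde A$ satisfies \eqref{eq:A}, and $\Re\lambda$ is as large as we please.

In Step 3, put $\xi_t(a)=\Phi_t(a)$ for $a\in U$. Along trajectories, each $\log(\pm g_j)$ changes by a bounded amount, so $\tilde F$ continues along them. By \eqref{eq:metric}, the derivatives of $\xi_t$ are $O(\Theta(a)^N)$, with $N$ independent of $\lambda$. For large $\Re\lambda$, the pull-back of $\tilde F\,\dd\xi$ to $[0,s]\times U$ is therefore $O(|g(a)|^2\jp a^{N'}e^{MC_0s\jp a})$.

Cut off the region $|g(a)|\leq\eps$ with a function whose gradient is $O(\jp a^N/\eps)$ and is supported in $|g(a)|\leq2\eps$. Letting $\eps\to0$ shows that Stokes' theorem holds with no boundary term over $\sigma'$. The derivatives $\partial^\alpha$ fall on the test functions, which changes the bounds of Steps 3--5 only by polynomial factors in $r$ and $\jp a$. The rest of the proof is the same.
\end{proof}

\section{Two illustrative examples}\label{sec:ex}

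The first example shows that the set $E$ cannot be omitted from Theorem~\ref{th:main}.

\begin{example}
Take $\bG=\R^2$ and $F=1/g$, where $g=1+(1+\xi_1^2)^2\xi_2^2$.

There are no real singularities, so no point is contributing in any direction. Since $g^{\mathrm{top}}=\xi_1^4\xi_2^2$, Proposition~\ref{pr:E} and Theorem~\ref{th:main} show that $u$ decays exponentially in every direction not parallel to an axis. On the other hand, integrating in $\xi_2$ by residues and putting $\xi_1=\tan\vartheta$ gives
\[
u(0,r)=\pi\int_{-\pi/2}^{\pi/2}e^{-r\cos^2\vartheta}\,\dd\vartheta\sim\pi^{3/2}r^{-1/2}.
\]
This wave comes entirely from the complex poles $\xi_2=\pm i/(1+\xi_1^2)$, which approach the real plane at infinity.
\end{example}

The second example shows that a transcendental singular set may have a whole sector of such directions.

\begin{example}\label{ex:2}
Let $\phi(t)=\int_0^t\cos(s^4)\,\dd s$ and $A(t)=(\sin t/t)^2$. Let $u$ be the limit, as $\varkappa\searrow0$, of the Fourier integral over $\R^2$ of
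\[
F(\xi;\varkappa)=\frac{A(\xi_1)}{\xi_2-\phi(\xi_1)+i\varkappa}.
\]

For $\varkappa>0$, this function is bounded on $\R^2$ and holomorphic near it. Its singular set is a single smooth curve, with an entire defining function and the real property of \cite{ASK}. Since $|\phi'|\leq1$, no direction with $|\tx_1|>\tx_2>0$ is normal to the real trace. Such a direction has no active points.

For such a direction, $\psi(t)=\tx_1t+\tx_2\phi(t)$ is a diffeomorphism of $\R$, with $|\psi'|$ bounded above and below. A residue calculation gives
\[
u(r\tx)=-2\pi i\int_\R A(t)e^{-ir\psi(t)}\,\dd t=-2\pi i\,\hat h(r),\qquad h(\psi(t))=\frac{A(t)}{|\psi'(t)|}.
\]
The function $h$ is real and integrable, so $|\hat h(-r)|=|\hat h(r)|$. If $u(r\tx)$ were $O(r^{-3})$, then $h'$ would be bounded. But
\[
h'(\psi(t))=\pm\Bigl(\frac{A'}{\psi'^2}-\frac{A\psi''}{\psi'^3}\Bigr),\qquad A\psi''=-4\tx_2\,t\,\sin^2t\,\sin(t^4),
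\]
and this is unbounded. Hence $u(r\tx)$ is not even $O(r^{-3})$, for any direction in this open set. If its growth hypothesis is read as a condition on $\R^2$, \cite[Theorem 6.1]{ASK} therefore needs a further assumption at infinity.
\end{example}

\section{Conclusion}

We have proved the locality principle for Fourier integrals of any dimension with algebraic singularities. In each direction outside the set $E$, the far field equals the local contribution of the contributing points, up to an exponentially small error. For singularities of power type and almost all directions, this contribution is a finite sum of series in $1/r$. Their leading terms are given by \eqref{eq:c0}, and their truncation is exponentially accurate.

We do not claim that $E$, which is defined through a chosen resolution, is the smallest possible exceptional set. Nor have we computed the best exponent $c$, or expansions that remain uniform as active points merge. For the last problem, Theorem~\ref{th:main}(a) shows that a local analysis is enough.

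\end{document}
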